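\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\usepackage{bm}

\newcommand\cL{{\cal L}}
\newcommand\cN{{\cal N}}
\newcommand\lE{\lambda_E}
\newcommand\qm{q_{\max}}
\newcommand\tripe{\tau_{\text{ripen}}}
\newcommand\bk{\mathbf{k}}
\newcommand\bn{\mathbf{n}}
\newcommand\bX{\mathbf{X}}

\begin{document}

\title{Optimal Bounds on the Ripening Rate of Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A porous solid in a nearly saturated solution is stationary when its surface
has constant mean curvature $H$, and every such surface except the plane is
unstable in an open system. We determine how slow this instability can be. On
any complete surface, periodic or amorphous, the reduced growth rate is at
least $H^2+c_E(H^2-K)$, where $K$ is the Gaussian curvature at any one point.
The constant $c_E$ lies between $0.14$ and $1/7$ and is optimal: equality
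occurs only for the plane, the sphere, and Enneper's surface. The ripening time
of an extended medium, open or closed, is therefore set by its smallest radius
of curvature. We also show that a triply periodic surface is unstable at every
nonzero Bloch wavevector, however slowly the solute diffuses.
\end{abstract}

\maketitle

A solid in contact with its own solution can reduce its interfacial energy by
dissolving where it is strongly curved and growing elsewhere. For dilute
grains this is Ostwald ripening, and its rate is governed by the typical grain
radius \cite{LSW}. A porous solid has a single connected surface, on which
broad pore walls may coexist with very narrow necks. Such a surface is at rest
if it has constant mean curvature (CMC). Davidovitch, Erta\c{s} and Halsey
\cite{DEH} argued that the plane is the only stable state of this kind. They
bounded the growth rate of perturbations by a surface average of the
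curvature, and estimated the time scale from the pore size.

In this Letter we replace the average by the value at the most strongly curved
point, and find the best constant for which this can be done. The result
requires no periodicity and no assumption on topology or area growth. It
identifies Enneper's surface as the least unstable minimal surface of given
maximum curvature, and it fixes the ripening time of every CMC surface to
within a factor of about eight.

The sign of the growth rate is well understood. Complete two-sided stable
minimal surfaces are planes \cite{FCS,dCP,Pogorelov}, and a volume constraint
adds only the sphere to the list of stable CMC surfaces \cite{weak}. Recent
work extends such statements to higher dimensions \cite{recent}. Less is known
about the size of the rate. There are eigenvalue bounds for compact surfaces in
terms of $H$ and the genus \cite{AMO}, and an optimal bound on the radius of a
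stable CMC disk in terms of $H$ \cite{Mazet}. The blow-up arguments used for
curvature estimates of stable surfaces \cite{curvature} also show that the rate
exceeds some multiple of the squared maximum curvature, but they do not give
the multiple. To our knowledge neither the optimal constant nor the extremal
surface has been found before.

We adopt the model of Ref.~\cite{DEH}. In a ``perfect open'' system, where a
reservoir holds the concentration fixed, the interface advances into the pore
space with normal velocity
\begin{equation}
u_n=-\gamma\,(H-H_\star),\qquad \gamma=\frac{2K_f\nu_m\sigma}{kT}.
\label{dyn}
\end{equation}
Here $K_f$ is the dissolution rate, $\nu_m$ the molecular volume, $\sigma$ the
surface tension, and $H_\star$ is set by the supersaturation. Let $\Gamma$ be a
fixed point, so that $H\equiv H_\star$. We take $\Gamma$ to be smooth,
connected, two-sided, complete and without boundary, and we allow it to
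intersect itself. A small normal displacement $\epsilon$ obeys
\begin{equation}
\partial_t\epsilon=\gamma\cL\epsilon,\qquad
\cL=\tfrac12\nabla_s^2+H^2+q^2,
\label{lin}
\end{equation}
where $\nabla_s^2$ is the surface Laplacian and
\[
q=\sqrt{H^2-K}=\tfrac12\left|R_1^{-1}-R_2^{-1}\right|
\]
is half the difference of the principal curvatures \cite{drift}. The largest
growth rate is $\gamma\omega_0$, with
\begin{equation}
\omega_0=\sup_\epsilon
\frac{\int dS\,\left[(H^2+q^2)\epsilon^2-\frac12|\nabla_s\epsilon|^2\right]}
{\int dS\,\epsilon^2},
\label{omega}
\end{equation}
the supremum being over smooth $\epsilon$ of compact support. Only $H^2$ enters,
so we may take $H\ge0$. On a periodic surface a uniform displacement gives
$\omega_0\ge H^2+\langle q^2\rangle$, which is the bound of Ref.~\cite{DEH} for
the operator (\ref{lin}).

We now show that, with $\qm=\sup_\Gamma q$,
\begin{equation}
H^2+\tfrac12\lE\,\qm^2\;\le\;\omega_0\;\le\;H^2+\qm^2,
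\label{main}
\end{equation}
where $\lE$ is an eigenvalue of Enneper's surface, defined below, and
\begin{equation}
\frac7{25}<\lE<\frac27 .
\label{enclosure}
\end{equation}
The upper bound in Eq.~(\ref{main}) is immediate and is attained by the
cylinder. For the lower bound we compare $\Gamma$ with Enneper's surface, one
geodesic circle at a time. The use of geodesic circles in stability problems
goes back to Refs.~\cite{Pogorelov,CM}, their lifting to the tangent plane is
as in Ref.~\cite{Mazet}, and the use of an isoperimetric inequality for the
metric weighted by $q^2$ follows Barbosa and do Carmo \cite{BdC}.

Consider first Enneper's minimal surface, scaled so that $q=1$ at its center.
Its metric is $4(1+s)^2|d\zeta|^2$, where $\zeta$ ranges over the complex plane
and $s=|\zeta|^2$, and $q=(1+s)^{-2}$. The length of the circle of constant
$s$, and the integral of $q^2$ over its interior, are $2\pi$ times
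\begin{equation}
b_E=2\sqrt s\,(1+s),\qquad m_E=\frac{2s}{1+s},
\label{bEmE}
\end{equation}
respectively. Define $\lE$ as the top of the spectrum of $\nabla_s^2+2q^2$ on
this surface, so that $\omega_0=\lE/2$. On functions of $s$ the eigenvalue
equation reads
\begin{equation}
\frac{d}{ds}\left(s\frac{df}{ds}\right)+\frac{2f}{(1+s)^2}=\lE(1+s)^2f .
\label{ode}
\end{equation}

The function $f_0=(7+s)^9e^{-2s}/(1+s)$ is close to a solution. Substitution
shows that it satisfies Eq.~(\ref{ode}) with $\lE$ replaced by the decreasing
function
\begin{equation}
\lambda_0(s)=\frac27\left[1-\frac{s^2}{(7+s)^2}\right].
\end{equation}
Its Rayleigh quotient is the mean of $\lambda_0$ with weight
$(7+s)^{18}e^{-4s}$. The ratio of this weight to $e^{-10s/7}$ is decreasing, so
the mean of $s^2$ is at most its value $49/50$ for the exponential weight.
Hence $\lE>\frac27(1-\frac1{50})=\frac7{25}$. Since $\lE>0$ and $q\to0$ at
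infinity, $\lE$ is an isolated eigenvalue, with a smooth, positive,
rotationally symmetric eigenfunction $f$ of finite energy.

The Wronskian $W=s(f\,df_0/ds-f_0\,df/ds)$ satisfies
\[
dW/ds=(\lambda_0-\lE)(1+s)^2ff_0 .
\]
It vanishes at $s=0$, and also at infinity because $f$ and $f_0$ have finite
energy. Thus $\lambda_0-\lE$ changes sign, which gives $\lE<2/7$ and completes
Eq.~(\ref{enclosure}). The sign changes exactly once, from positive to negative,
so $W>0$ for $s>0$. Since
\[
-\frac{d\log f_0}{ds}=\frac43+\frac{2(s-2)^2}{3(1+s)(7+s)},
\]
we obtain
\begin{equation}
y_E\equiv-2s\frac{d\log f}{ds}\;\ge\;\frac83\,s .
\label{ylow}
\end{equation}

We also need to bound $y_E$ from above. With a dot for $2s\,d/ds$,
Eqs.~(\ref{bEmE}) and (\ref{ode}) give
\begin{equation}
\dot y_E=y_E^2+2\dot m_E-\lE b_E^2,\qquad \dot b_E=(1+m_E)b_E .
\label{riccE}
\end{equation}
Put $v=y_E-\sqrt{\lE}\,b_E$. Because $\dot m_E\ge0$ and $m_E<2$,
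\[
\dot v\ge v^2+(2v-3)\sqrt{\lE}\,b_E .
\]
If $v$ ever reached $3/2$ we would have $\dot v\ge v^2$ thereafter, and $v$ would
diverge at finite $s$. This is impossible as $f>0$, so $v<3/2$. Now
$y_E^2-\lE b_E^2=v(y_E+\sqrt{\lE}\,b_E)$, and the last factor is below $2y_E$
when $v>0$. Therefore
\begin{equation}
y_E^2-\lE b_E^2\le 3y_E .
\label{yup}
\end{equation}

Return now to a general $\Gamma$. If $q\equiv0$, then $\Gamma$ is a plane or a
sphere and $\omega_0=H^2$. Otherwise take any point $p$ with $q(p)>0$, and choose
the unit of length so that $q(p)=1$. Suppose that
\begin{equation}
\lambda\equiv2(\omega_0-H^2)\le\lE .
\label{suppose}
\end{equation}
We will deduce that $\lambda=\lE$ and that $\Gamma$ is Enneper's surface. On a
complete surface, a Schr\"odinger operator that is bounded above has a positive
solution at the top of its spectrum (Theorem~1 of Ref.~\cite{FCS}, or the ground
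state if the surface is compact). So there is a function $u>0$ on $\Gamma$ with
\begin{equation}
\nabla_s^2u+2q^2u=\lambda u .
\label{positive}
\end{equation}

Large $H$ is excluded by known results. If $\beta\equiv2H^2-\lambda$ is positive,
then Eq.~(\ref{omega}) says that $-\nabla_s^2+2K-\beta$ is a nonnegative
operator. A complete surface on which $-\nabla_s^2+aK-\beta\ge0$, for constants
$a>1/4$ and $\beta>0$, is compact \cite{MPR}. A constant trial function then
gives $\int K\,dS>0$, so $\Gamma$ has genus zero. By Hopf's theorem \cite{Hopf}
it is a round sphere, contrary to $q(p)=1$. We may thus assume
\begin{equation}
H^2\le\lE/2<1/7 .
\label{smallH}
\end{equation}

Since $K\le H^2$, geodesics from $p$ have no conjugate points for $r<\pi/H$
(for all $r$ if $H=0$). Use the exponential map to pull the metric, $q$ and $u$
back to this disk in the tangent plane. It becomes a smooth immersed CMC disk
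with metric $dr^2+J^2d\theta^2$, on which Eq.~(\ref{positive}) still holds. Let
$2\pi l(r)$ be the length of the circle of radius $r$, and $2\pi m(r)$ the
integral of $q^2$ over its interior. Primes will denote $d/dr$. Averaging the
Jacobi equation $\partial_r^2J=(q^2-H^2)J$ over $\theta$ gives
\begin{equation}
l''+H^2l=m',\qquad l(0)=0,\quad l'(0)=1 .
\label{jacobi}
\end{equation}
We compare $l$ with the increasing convex function
\[
b(r)=r+\int_0^r m(t)\,dt,\qquad b'=1+m,\qquad b\le rb' .
\]
If $H=0$ the two coincide. If $H>0$, let $P$ be the positive measure on $[0,r]$
consisting of a unit mass at $t=0$ and the density $m'(t)$. Its total mass is
$b'$, and
\[
l=\int\frac{\sin H(r-t)}{H}\,dP(t),\qquad b=\int(r-t)\,dP(t).
\]
The sine is concave on $[0,\pi]$, so Jensen's inequality gives
$l\le b\sin x/x$ with $x=Hb/b'<\pi$. As $x/\sin x\ge1+x^2/6$, we have in both
cases
\begin{equation}
l\le b,\qquad \frac1l\ge\frac1b+\frac{H^2b}{6b'^2}.
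\label{jensen}
\end{equation}

Next we show that the curvature at $p$ forces a definite amount of curvature
around it. In a conformal coordinate on the disk the metric is
$e^{2\varphi}|dz|^2$, and $q=|Q|e^{-2\varphi}$ with $Q$ holomorphic, because $H$
is constant \cite{Hopf}. For $\alpha>0$ put
$\psi=\frac12\log(|Q|^2+\alpha)-\varphi$. The first term is subharmonic, so the
flat Laplacian of $\psi$ obeys
\[
\Delta\psi\ge Ke^{2\varphi}\ge-q^2e^{2\varphi}\ge-e^{2\psi}.
\]
Bol's inequality \cite{Bol} states that if $\Delta\psi+e^{2\psi}\ge0$ on a
neighborhood of a smoothly bounded, simply connected plane domain, and
$M=\int e^{2\psi}$ over that domain, then
$(\oint e^\psi|dz|)^2\ge M(4\pi-M)$. Letting $\alpha\to0$ and using the
Cauchy-Schwarz inequality on the circle of radius $r$, we find
\begin{equation}
b\,m'\ge l\,m'\ge\left(\frac1{2\pi}\oint qJ\,d\theta\right)^2\ge m(2-m).
\label{bol}
\end{equation}
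As long as $m<2$, it follows that
\[
\frac{d}{dr}\log\frac{m}{(2-m)^3b^2}
=2(1+m)\left[\frac{m'}{m(2-m)}-\frac1b\right]\ge0 .
\]
The argument of the logarithm tends to $1/16$ as $r\to0$, since $m\sim r^2/2$.
On Enneper's surface it equals $1/16$ identically. Define $s(r)$ by
$b_E(s)=b(r)$, and regard $m_E$ and $y_E$ as functions of $r$ through $s$. Since
$m/(2-m)^3$ increases with $m$,
\begin{equation}
\delta\equiv m-m_E\ge0 .
\label{excess}
\end{equation}
This also holds once $m\ge2$, because $m_E<2$. In turn $b'\ge1+m_E$, which by
Eq.~(\ref{riccE}) means $dr\le(1+s)\,ds/\sqrt s$. Hence
\begin{equation}
r\le2\sqrt s\,(1+s/3).
\label{rs}
\end{equation}

Extra curvature does not obviously increase the growth rate, for it also
lengthens the circles and so raises the cost of a localized perturbation. To
weigh the two effects, consider the flux
\[
Y(r)=-\frac1{2\pi}\oint J\,\partial_r\log u\;d\theta .
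\]
By Eq.~(\ref{positive}),
$-\nabla_s^2\log u=|\nabla_s\log u|^2+2q^2-\lambda$. The divergence theorem and
the Cauchy-Schwarz inequality then give
\begin{equation}
Y'\ge\frac{Y^2}{l}+2m'-\lambda l .
\label{riccY}
\end{equation}
We compare $Y$ with $y=y_E+2\delta\ge0$, which adds to the Enneper flux twice
the excess curvature. Since $y-2m=y_E-2m_E$, Eqs.~(\ref{riccE}), (\ref{yup})
and (\ref{excess}) give
\begin{eqnarray}
y'-2m'&=&\left(1+\frac{\delta}{1+m_E}\right)\frac{y_E^2-\lE b^2}{b}\nonumber\\
&\le&\frac{y_E^2+3y_E\delta}{b}-\lE b\nonumber\\
&=&\frac{y^2-\delta(y_E+4\delta)}{b}-\lE b .
\label{riccy}
\end{eqnarray}
Subtracting this from Eq.~(\ref{riccY}) and using Eq.~(\ref{jensen}), we find
for $\xi=Y-y$
\begin{eqnarray}
\xi'&\ge&\frac{\xi(\xi+2y)}{b}+\frac{H^2bY^2}{6b'^2}\nonumber\\
&&+\,(\lE-\lambda)\,l+\frac{\delta(y_E+4\delta)}{b}.
\label{xi}
\end{eqnarray}
The last three terms are nonnegative. Both $Y$ and $y$ are $O(r^2)$ at the
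origin, so $\xi(0)=0$ and $(\xi+2y)/b$ is bounded there. An integrating factor
shows that $\xi\ge0$ for all $r<\pi/H$. Consequently $Y\ge y$ and $\xi'\ge0$.

Now let $r\ge4.1$. Equation~(\ref{rs}) forces $s>1.7$, and hence
$4s^2-5s-3>0$. This is the inequality $8s/3>2(1+m_E)$, so by Eq.~(\ref{ylow})
we have $y\ge2(1+m_E+\delta)=2b'$. For $\eta=\xi/b\ge0$, Eq.~(\ref{xi}) and
$b\le rb'$ then yield
\begin{eqnarray}
\eta'&\ge&\eta^2+\frac{2y-b'}{b}\,\eta+\frac{H^2y^2}{6b'^2}\nonumber\\
&\ge&\eta^2+\frac3r\,\eta+\frac23H^2 .
\label{eta}
\end{eqnarray}

Suppose $H>0$. By Eq.~(\ref{smallH}), $\pi/2H>\pi\sqrt7/2>4.1$. Thus
Eq.~(\ref{eta}) holds throughout $\pi/2H\le r<\pi/H$, where $3/r>3H/\pi$. Since
$\eta$ stays finite on this interval, separation of variables requires
\[
\frac\pi2\le\int_0^\infty\frac{dt}{t^2+3t/\pi+2/3}
=\frac1{a_2}\arctan\frac{a_2}{a_1},
\]
where $a_1=3/2\pi$ and $a_2=(2/3-a_1^2)^{1/2}$. But $a_2>0.66$ and
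$a_2/a_1<1.4<\tan1$, so the right side is less than $1/0.66<\pi/2$. This is a
contradiction.

Hence $H=0$, and $\eta'\ge\eta^2$ for all $r\ge4.1$. A nonnegative solution
that never diverges must vanish there. Since $\xi$ is nonnegative and
nondecreasing, it vanishes for all $r$, and Eq.~(\ref{xi}) gives $\lambda=\lE$
and $\delta\equiv0$. Equality then holds throughout Eq.~(\ref{bol}), so $q$ is
constant on each circle. The Jacobi equation gives $J=b$, and $b'=1+m_E$ shows
that the metric is Enneper's. In the coordinate $\zeta$ the modulus of $Q$ is
constant, so $Q$ is fixed up to a phase, which a rotation of $\zeta$ removes.
The metric and $Q$ determine the immersion up to congruence.

Restoring units, we conclude that \emph{at every point $p$ of a complete CMC
surface,}
\begin{equation}
\omega_0\ge H^2+c_E\,[H^2-K(p)],\qquad c_E=\lE/2,
\label{pointwise}
\end{equation}
\emph{with equality if and only if the surface is a plane, a sphere, or
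Enneper's surface with $p$ at its center.} (At a point where $q=0$ on any other
surface, strict inequality follows from the bound at a point where $q>0$.)
Taking the supremum over $p$ proves Eq.~(\ref{main}). The sphere shows that the
coefficient of the first term cannot be raised, and Enneper's surface shows the
same for $c_E$.

This result can be expressed through the smallest radius of curvature $R$ on
$\Gamma$, for which $1/R=H+\qm$. The Cauchy-Schwarz inequality gives
$R^{-2}\le(1+1/c_E)(H^2+c_E\qm^2)$, and $1+1/c_E<57/7$. The $e$-folding time
$\tau=1/\gamma\omega_0$ of a curved surface therefore satisfies
\begin{equation}
\frac12\le\frac{\tau}{\tripe(R)}<\frac{57}{14},\qquad
\tripe(R)=\frac{kTR^2}{K_f\sigma\nu_m}.
\label{time}
\end{equation}
This is the time scale of Ref.~\cite{DEH}, with $R$ in place of the pore size
$L$. The difference matters for heterogeneous surfaces. An example is the
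extension of the Schwarz P-surface toward a lattice of spheres joined by necks
\cite{Anderson}. There the Gauss-Bonnet theorem keeps $\langle q^2\rangle$ of
order $L^{-2}$, whereas $\omega_0$ grows as the inverse square of the neck
radius. For a nearly uniform surface the averaged bound can be the stronger
one. Note also that Enneper's surface intersects itself, so a larger constant
may hold if only embedded surfaces are admitted. We have not determined that
constant.

We turn to closed systems. In the ``perfect closed'' limit of Ref.~\cite{DEH},
diffusion is infinitely fast and the solid volume is conserved, so the supremum
in Eq.~(\ref{omega}) is restricted to $\int\epsilon\,dS=0$. On a noncompact
surface of bounded curvature this does not change its value. Such a surface
contains infinitely many disjoint patches of fixed size, each a graph of bounded
slope. They carry bump functions $\chi_j$ of unit integral, with
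$\int(\chi_j^2+|\nabla_s\chi_j|^2)\,dS$ uniformly bounded. Given $\epsilon$,
choose $N$ patches outside its support and subtract
$N^{-1}(\int\epsilon\,dS)\sum_{j=1}^N\chi_j$. The result conserves volume, and
its Rayleigh quotient differs from that of $\epsilon$ by $O(1/N)$.
Equations~(\ref{main}) and (\ref{time}) thus hold unchanged for an extended
perfect closed system.

For a periodic medium, Ref.~\cite{DEH} raised the possibility that unstable
modes exist only at small wavevectors, so that solute must travel over many
pores to excite them. This cannot happen. Let $\Gamma$ be connected and triply
periodic, with genus $g$ per unit cell; connectedness implies $g\ge2$. We claim
that \emph{at every Bloch wavevector $\bk$, at least $(g-1)/3$ eigenvalues of
$\cL$, and hence at least one, exceed $H^2$.} The argument adapts to Bloch waves
the trial functions of Palmer and Ros, which give index bounds at $\bk=0$
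\cite{forms}.

By the Riemann-Roch theorem, the holomorphic one-forms on $\Gamma$ that are
multiplied by $e^{i\bk\cdot\mathbf{R}}$ under each lattice translation
$\mathbf{R}$ form a space of dimension at least $g-1$. Let $\bX$ be the complex
tangent field dual to such a form, and $X_1,X_2,X_3$ its Cartesian components.
In a principal frame $\bX\propto\mathbf{e}_1\pm i\mathbf{e}_2$, so that
\[
\sum_i|\nabla_sX_i|^2=|\nabla\bX|^2+(H^2+q^2)|\bX|^2,
\]
where $\nabla$ is the covariant derivative. The form is harmonic, so Bochner's
identity gives $\int|\nabla\bX|^2dS=-\int K|\bX|^2dS$ over a cell. Therefore
\begin{equation}
\sum_i\int dS\,\overline{X_i}\,\cL X_i=H^2\sum_i\int dS\,|X_i|^2 .
\label{sumrule}
\end{equation}
If fewer than $(g-1)/3$ eigenvalues exceeded $H^2$, we could choose $\bX\ne0$
with all three components orthogonal to their eigenfunctions.
Equation~(\ref{sumrule}) would then force $\cL X_i=H^2X_i$, so the componentwise
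Laplacian of $\bX$ would be tangent to $\Gamma$. Its normal part is
$-2\sum_i\nabla_sn_i\cdot\nabla_sX_i$, where $\bn$ is the unit normal. The
covariant derivative of a holomorphic form is a multiple of $dz^2$, so this
normal part has modulus proportional to $q|\nabla\bX|$. The zeros of $q$ are
isolated, so $\bX$ would be parallel. Then $K\equiv0$, which is impossible for
$g\ge2$.

The number of unstable modes is the same at any finite diffusion constant $D$.
Suppose that $\Gamma$ bounds a connected pore space with equilibrium
concentration $c<1$, in units of the solid concentration, and that diffusion is
quasistatic. The perturbation $c_1$ is harmonic in the pores, and at the
interface the rate law and mass balance read
\[
\partial_t\epsilon=\gamma\cL\epsilon+K_fc_1/c,\qquad
D\,\bn\cdot\nabla c_1=(1-c)\,\partial_t\epsilon,
\]
with $\bn$ pointing into the fluid. For $\bk\ne0$ in the first Brillouin zone, no
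nonzero constant is a Bloch function on the pore space. Its Neumann-to-Dirichlet
map $\cN_\bk$ is then a bounded positive operator, and eliminating $c_1$ gives
\begin{equation}
\left[1+\frac{K_f(1-c)}{cD}\,\cN_\bk\right]\partial_t\epsilon=\gamma\cL\epsilon .
\end{equation}
The bracket is positive definite. By the min-max principle, the number of
growing modes equals the number of positive eigenvalues of $\cL$. Slow diffusion
reduces the rates, but it stabilizes no nonzero wavevector.

Finally, Ref.~\cite{DEH} estimates $\tripe$ at $L=100\,\mu$m as about
$5\times10^8$ years for quartz and 7 years for limestone. With the same material
constants, Eq.~(\ref{time}) shows that a single neck with $R=1\,\mu$m shortens
the $e$-folding time to at most about $2\times10^5$ years for quartz and about
one day for limestone. These figures refer to the linear, reaction-limited
dynamics of a single isotropic solid, and natural rocks involve other mechanisms
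as well. Within this model, no arrangement of the rest of the surface can delay
the instability beyond the time set by its sharpest point.

\begin{thebibliography}{99}
\bibitem{drift} $2\cL$ is the classical Jacobi operator. Equation~(7) of
Ref.~\cite{DEH} has an additional first-order term,
$\nabla_sB\cdot\nabla_s\epsilon$, which is absent from the classical formula. As
a check, the operator (\ref{lin}) annihilates the rigid translations
$\epsilon=\mathbf{a}\cdot\bn$, while the additional term in general does not.
Without that term, the weight in the average of Ref.~\cite{DEH} is uniform.
\end{thebibliography}

\end{document}
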